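\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,a4wide}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\def\Zset{\mathbb Z}
\def\Rset{\mathbb R}
\def\Cset{\mathbb C}
\def\Tset{\mathbb T}
\def\esp{\mathbb E}
\def\pr{\mathbb P}
\def\rme{\mathrm{e}}
\def\rmi{\mathrm{i}}
\def\rmd{\mathrm{d}}
\def\dH{d_{\mathrm H}}
\def\dBL{d_{\mathrm{BL}}}
\newcommand\ind[1]{\mathbf{1}{\{#1\}}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Spectral density of tail measures and\\ Fourier transforms of heavy tailed time series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
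\maketitle

\begin{abstract}
  We develop a frequency domain theory for shift-invariant tail measures with index
  $\alpha\in(0,2)$. Our main result is that the Fourier sums of every stationary $\alpha$-stable or
  $\alpha$-Fr\'echet max-stable sequence satisfy a functional stable limit theorem at almost every
  frequency. No assumption is made on the dependence, not even ergodicity. The scale of the limit
  is a spectral density, explicit in terms of the spectral tail process, which vanishes if and only
  if the tail measure is conservative. We characterize the measures which do not charge the
  exceptional frequencies by Fourier restriction inequalities, and we obtain the sharp bound for the
  Hausdorff dimension of the frequencies with long memory. For general regularly varying time series
  with Poisson clusters, the limit theorem holds in measure with no condition on the small values,
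  although tightness can fail at every frequency.
\end{abstract}

\section{Introduction}

The extremes of a stationary regularly varying time series are described by its spectral tail
process \cite{BS} or by its tail measure \cite{SO}. Dombry, Hashorva and Soulier \cite{DHS} showed
that these descriptions are equivalent, and that every shift-invariant tail measure is realized by a
time series built on a Poisson particle system. To each tail measure they attach maximal indices,
which exist without any assumption and govern the partial maxima.

Sums are much harder to handle when the tail index $\alpha$ is in $[1,2)$. The classical stable limit
theorems \cite{DH,BJMW,BPS} assume mixing and anti-clustering, together with some control of the
accumulated small values. For $\alpha>1$, the limit is usually identified under the further
assumption that the clusters are summable, whereas a cluster is in general only in $\ell^\alpha$.
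Some assumptions are needed even for stable processes, whose partial sums can grow at other rates
than $n^{1/\alpha}$ and have limits with dependent increments; see e.g.\ \cite{OS}.

With a finite variance, similar difficulties disappear in the frequency domain. Peligrad and Wu
\cite{PW} proved that, for a centered stationary sequence with trivial past tail $\sigma$-field,
$n^{-1/2}\sum_{t=1}^nX_t\rme^{\rmi t\lambda}$ is asymptotically normal for almost every $\lambda$,
with variance given by the spectral density. Their proof relies on orthogonal projections. With an
infinite variance, limit theorems for these sums are known for particular models, such as linear
processes with summable coefficients \cite{KM}. This leads to two questions. Does every tail measure
have a spectral density? Is there a stable limit theorem at almost every frequency, whatever the
dependence? We answer both positively.

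In Section~\ref{sec:tail} we work with the tail measure only. Theorem~\ref{theo:density} is an
analogue of the Fej\'er--Lebesgue theorem, valid for all shift-invariant tail measures. Its proof
rests on the following observation. The $p$-th power of the $p$-variation of the Fourier sums is
superadditive in time, so that a bound for its average over the frequencies becomes a bound at almost
every frequency, uniform in the sample size. Homogeneity makes this bound uniform in the truncation
level as well. The averaged bound is an inequality of Pisier and Xu \cite{PX}, which we extend to
singular measures.

Section~\ref{sec:ts} contains the main result, Theorem~\ref{theo:main}. It is a functional limit
theorem at almost every fixed frequency for a class which contains all stationary stable and
max-stable sequences and all the time series constructed in \cite{DHS}. The limit is a stable L\'evy
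process with decorated jumps, in the spirit of \cite{Whitt,BPS,CKM}. It is trivial exactly when the
tail measure is conservative. Thus the boundary between short and long memory which Samorodnitsky
\cite{Sam} found for the maxima of stable processes, in terms of the decomposition of Rosi\'nski
\cite{Ros95}, also governs the sums at almost every frequency. We then treat general regularly varying
time series, for which convergence holds in measure (Theorem~\ref{theo:general}) and this cannot be
improved (Proposition~\ref{prop:counter}).

In Section~\ref{sec:exceptional} we determine how large the set of exceptional frequencies can be.
Two limitations should be stated. Our results say nothing about a prescribed frequency such as
$\lambda=0$, and in the conservative case we do not look for a smaller normalization giving a non
degenerate limit.

\section{Tail measures in the frequency domain}
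\label{sec:tail}

\subsection{Framework}

Throughout, $\alpha\in(0,2)$ and $B$ is the backshift operator, $(Bx)_t=x_{t-1}$. We consider a
shift-invariant tail measure $\nu$ on $\Rset^\Zset$ with index $\alpha$. This means that
\[
\nu(\{0\})=0\;,\quad \nu(|x_0|>1)=1\;,\quad \nu(uA)=u^{-\alpha}\nu(A)\;,\quad \nu(BA)=\nu(A)\;,
\]
for all $u>0$ and measurable $A$. By \cite[Theorem~2.4]{DHS}, there is a process $Z$ such that
$\nu(A)=\int_0^\infty\pr(rZ\in A)\alpha r^{-\alpha-1}\rmd r$. In particular $\esp[|Z_t|^\alpha]=1$
for all $t$. The spectral tail process $\Theta$ has the distribution of $x/|x_0|$ under the
restriction of $\nu$ to $\{|x_0|>1\}$.

Set $D=\ell^\alpha\setminus\{0\}$. The tail measure is dissipative if $\nu(D^c)=0$ and conservative
if $\nu(D)=0$. We assume neither. Let $Q=\Theta/\|\Theta\|_\alpha$ if $\Theta\in D$ and $Q=0$
otherwise, and define
\[
\nu^*(A)=\int_0^\infty\pr(rQ\in A)\alpha r^{-\alpha-1}\rmd r\;,\quad A\subset D\;,\qquad
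\vartheta=\esp[\|Q\|_\infty^\alpha]\in[0,1]\;.
\]
If $F$ is non negative and $1$-homogeneous with $F(0)=0$, then $\nu(F>1)=\esp[F(Z)^\alpha]$ and
$\nu^*(F>1)=\esp[F(Q)^\alpha]$. We will use two facts from \cite{DHS}.
\begin{enumerate}[(F1)]
\item The restriction of $\nu$ to $D$ is $\sum_{h\in\Zset}\nu^*\circ B^{-h}$. In particular, $\nu$
  is conservative if and only if $\vartheta=0$.
\item For $\epsilon>0$, $\nu$-almost every $x$ such that $\{t:|x_t|>\epsilon\}$ is finite and non
  empty belongs to $D$.
\end{enumerate}
The restriction of $\nu$ to a shift-invariant cone is zero or a multiple of a shift-invariant tail
measure. Hence (F1) is \cite[Remark~2.10]{DHS} applied on the cone $D$, and (F2) follows from
\cite[Proposition~2.18]{DHS} applied on the cone where the infargmax functional is finite.

Let $\Tset=\Rset/2\pi\Zset$, with normalized Lebesgue measure $m$. For a sequence $x$, a frequency
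$\lambda\in\Tset$ and a finite interval $I\subset\Zset$, we write
\[
S_I(x,\lambda)=\sum_{t\in I}x_t\rme^{\rmi t\lambda}\;,\qquad S_n=S_{[1,n]}\;,\quad S_0=0\;,\qquad
\widehat x(\lambda)=\sum_{t\in\Zset}x_t\rme^{\rmi t\lambda}\;,
\]
the last sum being defined when the series converges at both ends. We omit $\lambda$ when it is
fixed. The truncated sequences are $x^{\leq u}=(x_t\ind{|x_t|\leq u})_{t\in\Zset}$ and
$x^{>u}=x-x^{\leq u}$. For $p\geq1$ and an interval $J\subset\Zset$, the $p$-variation is
\[
V_p(x,\lambda;J)=\sup\Big(\sum_k|S_{I_k}(x,\lambda)|^p\Big)^{1/p}\;,
\]
where the supremum is over finite families of disjoint finite intervals $I_k\subset J$. We omit $J$
when $J=\Zset$. The map $x\mapsto V_p$ satisfies the triangle inequality, $V_p^p$ is superadditive in
$J$, and $V_p(B^hx;J+h)=V_p(x;J)$. If $V_p(x,\lambda)<\infty$, then $\widehat x(\lambda)$ exists by
Cauchy's criterion.

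Our almost everywhere statements hold for the following measures. The reader may take $\mu=m$ until
Section~\ref{sec:exceptional}.

\begin{definition}[Restriction measure]
  Let $q\in(1,2]$. A finite measure $\mu$ on $\Tset$ is a $q$-restriction measure if there is a
  constant $C$ such that $\int|\widehat a|^q\rmd\mu\leq C\|a\|_q^q$ for all finitely supported
  complex sequences $a$.
\end{definition}

By Parseval's identity, $m$ is a $2$-restriction measure. By Young's inequality, a measure with
Fourier coefficients in $\ell^r$, $1\leq r<\infty$, is a $q$-restriction measure for $q=2r/(2r-1)$.
A restriction measure has no atom, as is seen by taking
$a_t=\rme^{-\rmi t\lambda}\ind{1\leq t\leq n}$.

\begin{proposition}
  \label{prop:variation}
  Let $\mu$ be a $q$-restriction measure and $1<p<q$. There is a constant $C$ such that
  \begin{equation}
    \label{eq:variation}
    \int V_p(a,\lambda)^p\mu(\rmd\lambda)\leq C\sum_{t\in\Zset}|a_t|^p\;,\qquad a\in\ell^p\;.
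  \end{equation}
\end{proposition}

For $\mu=m$, this is contained in \cite{PX}. A proof of the general case is given in
Appendix~\ref{app:variation}. It is essential for us that the same exponent appears on both sides.

\subsection{Small values}

For $p\in(1\vee\alpha,2)$, define
\[
K_p(\lambda)=\sup_{n\geq1}\frac1n\int V_p(x^{\leq1},\lambda;[1,n])^p\,\nu(\rmd x)\;.
\]
We say that $\lambda$ is a \emph{good frequency} for $\nu$ if $\lambda/2\pi$ is irrational and
$K_p(\lambda)<\infty$ for some such $p$. When a good frequency is fixed, $p$ denotes such an exponent
and $K=K_p(\lambda)$.

\begin{lemma}
  \label{lem:small}
  If $\mu$ is a $q$-restriction measure and $1\vee\alpha<p<q$, then $\int K_p\,\rmd\mu<\infty$. In
  particular, $\mu$-almost every frequency is good. At a good frequency, for all $n\geq1$ and $u>0$,
  \begin{align}
    \int V_p(x^{\leq u};[1,n])^p\,\nu(\rmd x)&\leq Knu^{p-\alpha}\;,\label{eq:small}\\
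    \int V_p(y^{\leq u})^p\,\nu^*(\rmd y)&\leq Ku^{p-\alpha}\;,\label{eq:small-cluster}\\
    \esp[V_p(Q)^\alpha]&\leq 1+K\;.\label{eq:cluster-variation}
  \end{align}
\end{lemma}

\begin{proof}
  Let $v_n(\lambda)$ be the integral in the definition of $K_p(\lambda)$. It is finite since
  $\int_{|x_0|\leq1}|x_0|^p\rmd\nu=\alpha/(p-\alpha)$. The superadditivity of $V_p^p$ and the shift
  invariance of $\nu$ give $v_{n+k}\geq v_n+v_k$, so that $K_p=\lim_nv_n/n$ by Fekete's lemma.
  Fatou's lemma and \eqref{eq:variation} now yield
  \[
  \int K_p\,\rmd\mu\leq\liminf_{n\to\infty}\frac1n\int v_n\,\rmd\mu
  \leq\frac{C\alpha}{p-\alpha}\;.
  \]
  Since $x^{\leq u}=u(x/u)^{\leq1}$, the bound \eqref{eq:small} follows from the homogeneity of
  $\nu$. For $n>2l$, there are $n-2l$ integers $h$ such that $[-l,l]+h\subset[1,n]$. Thus (F1) and
  \eqref{eq:small} imply
  \[
  (n-2l)\int V_p(y^{\leq u};[-l,l])^p\,\nu^*(\rmd y)\leq Knu^{p-\alpha}\;.
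  \]
  Dividing by $n$ and letting $n$ and then $l$ tend to infinity proves \eqref{eq:small-cluster}.
  Finally,
  \[
  \esp[V_p(Q)^\alpha]=\nu^*(V_p>1)\leq\nu^*(\|y\|_\infty>1)+\nu^*(V_p(y^{\leq1})>1)\leq1+K\;.\qedhere
  \]
\end{proof}

\subsection{Large values}

Fix $\epsilon>0$ and let $\nu^*_\epsilon$ be the restriction of $\nu^*$ to
$\{\|y\|_\infty>\epsilon\}$. Its total mass is $\vartheta\epsilon^{-\alpha}$. Define
\[
E_n=\Big\{x:\max_{1\leq t\leq n}|x_t|>\epsilon\Big\}\;,\qquad
\rho_n=\frac1n\sum_{s=1}^n\nu_\epsilon^*\circ B^{-s}\;.
\]

\begin{lemma}
  \label{lem:large}
  The restriction to $E_n$ of $n^{-1}\nu-\rho_n$ is a non negative measure whose total mass tends to
  zero. Moreover, $n^{-1}\nu(E_n)\to\vartheta\epsilon^{-\alpha}$.
\end{lemma}

The last statement says that $\vartheta$ is the maximal index of \cite[Section~2.6]{DHS} for the
functional $|x_0|$.

\begin{proof}
  By (F1), $\rho_n\leq n^{-1}\nu$. If $|y_t|>\epsilon$, then $B^sy\in E_n$ for all but at most $|t|$
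  values of $s\in[1,n]$. Hence $\rho_n(E_n)\to\vartheta\epsilon^{-\alpha}$ by dominated convergence,
  and it suffices to prove the last statement. Let
  $A=\{|x_0|>\epsilon,\ \sup_{t<0}|x_t|\leq\epsilon\}$. Splitting $E_n$ according to the first
  exceedance gives
  \[
  \frac1n\nu(E_n)=\frac1n\sum_{s=1}^n\nu\Big(|x_0|>\epsilon,\ \max_{-s<t<0}|x_t|\leq\epsilon\Big)
  \longrightarrow\nu(A)\;.
  \]
  The sets $B^hA$, $h\in\Zset$, are disjoint. Therefore
  \[
  \int_A\#\{t:|x_t|>\epsilon\}\,\nu(\rmd x)=\sum_{h\in\Zset}\nu(B^hA\cap\{|x_0|>\epsilon\})
  \leq\epsilon^{-\alpha}\;.
  \]
  By (F2), $\nu(A\setminus D)=0$. A sequence $y\in D$ has exactly one shift in $A$ if
  $\|y\|_\infty>\epsilon$ and none otherwise, so (F1) gives $\nu(A)=\vartheta\epsilon^{-\alpha}$.
\end{proof}

\subsection{The spectral density}

At a good frequency, \eqref{eq:cluster-variation} shows that $\widehat Q(\lambda)$ exists almost
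surely and has a finite moment of order $\alpha$, although $Q$ need not be summable.

\begin{definition}[Spectral density]
  The spectral density of $\nu$ is the function defined at good frequencies by
  \[
  f_\nu(\lambda)=\esp[|\widehat Q(\lambda)|^\alpha]
  =\esp\left[\frac{\big|\sum_{t\in\Zset}\Theta_t\rme^{\rmi t\lambda}\big|^\alpha}
    {\sum_{t\in\Zset}|\Theta_t|^\alpha}\,;\ \Theta\in D\right]\;.
  \]
\end{definition}

This function differs from the extremal spectral density of \cite{MZ}, which is the Fourier transform
of the extremogram. Its name is justified by the next result.

\begin{theorem}
  \label{theo:density}
  Let $\nu$ be a shift-invariant tail measure with index $\alpha\in(0,2)$. At every good frequency,
  and in particular for $m$-almost every $\lambda$,
  \begin{equation}
    \label{eq:fejer}
    \lim_{n\to\infty}\frac1n\,\esp\Big[\Big|\sum_{t=1}^nZ_t\rme^{\rmi t\lambda}\Big|^\alpha\Big]
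    =f_\nu(\lambda)\;.
  \end{equation}
  The convergence holds $\mu$-almost everywhere and in $L^1(\mu)$ for every $q$-restriction measure
  $\mu$ with $q>\alpha$. Moreover,
  \begin{equation}
    \label{eq:parseval}
    \vartheta^{1\vee(1/\alpha)}\leq\int f_\nu\,\rmd m\leq\vartheta^{1-\alpha/2}\;.
  \end{equation}
  In particular, $f_\nu=0$ $m$-almost everywhere if and only if $\nu$ is conservative.
\end{theorem}

\begin{proof}
  The expectation in \eqref{eq:fejer} equals $\nu(|S_n|>1)$. For $y\in D$, the sequence
  $y^{>\epsilon}$ has finite support, so $|S_n(B^sy^{>\epsilon})|=|\widehat{y^{>\epsilon}}|$ for all
  but a bounded number of $s\in[1,n]$. By Lemma~\ref{lem:large} and dominated convergence, for every
  $c>0$,
  \[
  \lim_{n\to\infty}n^{-1}\nu(|S_n(x^{>\epsilon})|>c)=\nu^*(|\widehat{y^{>\epsilon}}|>c)\;.
  \]
  Let $\delta\in(0,1/2)$ and $\eta=K\delta^{-p}\epsilon^{p-\alpha}$. By \eqref{eq:small} and
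  \eqref{eq:small-cluster}, both $n^{-1}\nu(|S_n(x^{\leq\epsilon})|>\delta)$ and
  $\nu^*(|\widehat{y^{\leq\epsilon}}|>\delta)$ are at most $\eta$. Since
  $\nu^*(|\widehat y|>c)=c^{-\alpha}f_\nu(\lambda)$, all the limit points of $n^{-1}\nu(|S_n|>1)$ lie
  between
  \[
  (1+2\delta)^{-\alpha}f_\nu(\lambda)-2\eta\quad\mbox{and}\quad
  (1-2\delta)^{-\alpha}f_\nu(\lambda)+2\eta\;.
  \]
  Letting $\epsilon$ and then $\delta$ tend to zero proves \eqref{eq:fejer}. The convergence in
  $L^1(\mu)$ follows from Lemma~\ref{lem:small} and the bound
  $n^{-1}\nu(|S_n|>1)\leq1+K_p(\lambda)$, obtained by truncating at level $1$.

  Since $Q\in\ell^2$, its Fourier series converges in $L^2(m)$, and the limit is $\widehat Q$. As
  $\|Q\|_\alpha\leq1$, we have
  \[
  \int|\widehat Q|^\alpha\rmd m\leq\|Q\|_2^\alpha\leq(\|Q\|_\infty^\alpha)^{1-\alpha/2}\;.
  \]
  In the other direction, $\|Q\|_\infty\leq\int|\widehat Q|\rmd m$. This gives
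  $\int|\widehat Q|^\alpha\rmd m\geq\|Q\|_\infty^{1\vee\alpha}$, by Jensen's inequality if
  $\alpha\geq1$ and because $|\widehat Q|\leq1$ if $\alpha<1$. Taking expectations and applying
  Jensen's inequality proves \eqref{eq:parseval}.
\end{proof}

\section{Fourier transforms of regularly varying time series}
\label{sec:ts}

For a real valued time series $X$ and a norming sequence $\{a_n\}$, we study the graph
\[
G_n(\lambda)=\{(k/n,\ a_n^{-1}S_k(X,\lambda)):0\leq k\leq n\}\;.
\]
It is a random element of the space of non empty compact subsets of $[0,1]\times\Cset$, endowed with
the Hausdorff distance $\dH$. As in \cite{BPS}, graphs are used because the sums oscillate inside a
cluster, which prevents convergence in the Skorohod topologies. We write $G_n^\epsilon(\lambda)$ for
the graph obtained by replacing $X$ with $X^{>\epsilon a_n}$.

\subsection{The limiting graph}

Fix a good frequency $\lambda$. Let $\sum_i\delta_{(T_i,\zeta_i,y^{(i)})}$ be a Poisson point process
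whose mean measure is the product of the uniform distribution on $[0,1]$, the uniform distribution on
the unit circle of $\Cset$ and $\nu^*$. The points are numbered by decreasing $\|y^{(i)}\|_\alpha$.
Set
\[
\Lambda(t)=\sum_{T_i\leq t}\zeta_i\,\widehat{y^{(i)}}(\lambda)\;,\qquad t\in[0,1]\;.
\]
Given the $T_i$ and $y^{(i)}$, the terms are independent, symmetric and square summable, so the series
converges uniformly in probability by Doob's inequality. The process $\Lambda$ is the isotropic
$\alpha$-stable L\'evy process whose L\'evy measure gives mass $f_\nu(\lambda)u^{-\alpha}$ to
$\{|z|>u\}$. We define $G(\lambda)$ as the closure of
\begin{equation}
  \label{eq:graph}
  \big\{(t,\Lambda(t)):t\in[0,1]\big\}\cup
  \Big\{\Big(T_i,\ \Lambda(T_i-)+\zeta_i\sum_{h\leq j}y^{(i)}_h\rme^{\rmi h\lambda}\Big):
  i\geq1,\ j\in\Zset\Big\}\;.
\end{equation}
Let $\Lambda^\epsilon$ and $G^\epsilon(\lambda)$ be defined in the same way with
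$(y^{(i)})^{>\epsilon}$ in place of $y^{(i)}$. Only finitely many of these sequences are non zero and
they have finite support, so $G^\epsilon(\lambda)$ is compact.

\begin{lemma}
  \label{lem:graph}
  We have $\esp[\dH(G,G^\epsilon)]\leq3(K\epsilon^{p-\alpha})^{1/p}$. In particular, $G$ is almost
  surely compact. For each fixed $t$, almost surely, $(t,\Lambda(t))$ is the only point of $G$ with
  first coordinate $t$.
\end{lemma}

\begin{proof}
  Write $v_i=V_p((y^{(i)})^{\leq\epsilon})$. Matching the points in \eqref{eq:graph} gives
  $\dH(G,G^\epsilon)\leq\sup_t|\Lambda(t)-\Lambda^\epsilon(t)|+\sup_iv_i$. By Doob's inequality, the
  conditional expectation of the first term given the $T_i$ and $y^{(i)}$ is at most
  $2(\sum_iv_i^2)^{1/2}$. Since $1<p<2$, we get
  $\esp[\dH(G,G^\epsilon)]\leq3(\esp[\sum_iv_i^p])^{1/p}$, and we apply \eqref{eq:small-cluster}.

  For the last statement, note that almost surely $t$ is none of the $T_i$ and $\Lambda$ is
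  continuous at $t$. By \eqref{eq:cluster-variation}, for each $\delta>0$ only finitely many $i$
  satisfy $V_p(y^{(i)})>\delta$. Thus the points of \eqref{eq:graph} whose first coordinate tends to
  $t$ converge to $(t,\Lambda(t))$.
\end{proof}

\begin{remark}
  \label{rem:deterministic}
  The following deterministic fact will be used twice. For $1\leq i\leq l$, let $z^{n,i}\to z^i$ be
  sequences supported in a fixed finite set. Let $s_{n,i}$ be integers such that $s_{n,i}/n\to T_i$
  and $\rme^{\rmi s_{n,i}\lambda}\to\zeta_i$, the $T_i$ being distinct points of $(0,1)$. Then the set
  $\{(k/n,S_k(\sum_iB^{s_{n,i}}z^{n,i})):0\leq k\leq n\}$ converges to the closure of the set
  \eqref{eq:graph} built on the points $(T_i,\zeta_i,z^i)$. Indeed, the sums are constant between two
  clusters, and their increments from the beginning of the $i$-th cluster are
  $\rme^{\rmi s_{n,i}\lambda}\sum_{h\leq j}z^{n,i}_h\rme^{\rmi h\lambda}$, $j\in\Zset$.
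\end{remark}

\subsection{Time series driven by a tail measure}

Let $\Pi=\sum_i\delta_{x^{(i)}}$ be a Poisson point process with mean measure $\nu$. The sum of the
large particles at time $t$,
\[
Y_t=\sum_ix_t^{(i)}\ind{|x_t^{(i)}|>1}\;,
\]
has finitely many terms and defines a stationary sequence.

\begin{definition}
  A stationary time series $X$ is driven by $\nu$ if it can be defined jointly with $\Pi$ in such a
  way that $R=X-Y$ is stationary and $\esp[|R_0|^\alpha]<\infty$.
\end{definition}

No assumption is made on the dependence within $R$ or between $R$ and $\Pi$.

\begin{remark}
  \label{rem:examples}
  The following time series are driven by a tail measure, possibly after multiplication by a
  constant.
  \begin{enumerate}[(a),wide=0pt]
  \item Every non degenerate stationary $\alpha$-stable sequence, symmetric or not. Its L\'evy measure
    on $\Rset^\Zset$ is homogeneous and shift-invariant, and we take it as $\nu$. In the L\'evy--It\^o
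    representation (see \cite{Ros18}), $R_t$ is a constant plus the compensated sum of the jumps
    bounded by $1$, so it has moments of all orders.
  \item The time series of \cite[Theorem~3.7]{DHS}, where $X_t$ is the point $x_t^{(i)}$ with the
    largest modulus. These exist for every $\nu$ and include all stationary $\alpha$-Fr\'echet
    max-stable sequences. The moduli at time $0$ are $\Gamma_j^{-1/\alpha}$, where the $\Gamma_j$ are
    the points of a unit rate Poisson process. Hence
    $|R_0|\leq1+\Gamma_2^{-1/\alpha}\#\{j:\Gamma_j<1\}$, which is in $L^\alpha$ by H\"older's
    inequality, since $\esp[\Gamma_2^{-s}]<\infty$ for $s<2$.
  \item For $\alpha\in(1,2)$, every non zero linear process with coefficients in $\ell^\alpha$ whose
    i.i.d.\ innovations are the sum of a centered $\alpha$-stable variable and a centered variable in
    $L^\alpha$, not necessarily independent. This follows from (a) and the von Bahr--Esseen inequality.
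  \end{enumerate}
\end{remark}

\begin{theorem}
  \label{theo:main}
  Let $\nu$ be a shift-invariant tail measure with index $\alpha\in(0,2)$, let $X$ be driven by $\nu$
  and let $a_n=n^{1/\alpha}$. Then, for Lebesgue almost every $\lambda$,
  \begin{equation}
    \label{eq:main}
    G_n(\lambda)\stackrel{d}\longrightarrow G(\lambda)\;.
  \end{equation}
  More generally, \eqref{eq:main} holds $\mu$-almost everywhere for every $q$-restriction measure
  $\mu$ with $q>\alpha$.
\end{theorem}

\begin{proof}
  For $\epsilon>0$ and $n$ so large that $u=\epsilon a_n\geq1$, write $X=U+W+R$, with
  \[
  U_t=\sum_ix_t^{(i)}\ind{|x_t^{(i)}|>u}\;,\qquad W_t=\sum_ix_t^{(i)}\ind{1<|x_t^{(i)}|\leq u}\;.
  \]

  \textit{The remainder.} Let $r\in(1\vee\alpha,q)$. Comparing the sum with an integral, we have
  \[
  \sum_{t\geq1}\esp[1\wedge(t^{-1/\alpha}|R_t|)^r]\leq\frac{r}{r-\alpha}\esp[|R_0|^\alpha]<\infty\;.
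  \]
  Hence $(t^{-1/\alpha}R_t)_{t\geq1}\in\ell^r$ almost surely. By Proposition~\ref{prop:variation} and
  Fubini's theorem, for $\mu$-almost every $\lambda$ the series
  $\sum_{t\geq1}t^{-1/\alpha}R_t\rme^{\rmi t\lambda}$ converges almost surely. Kronecker's lemma gives
  $S_n(R)/a_n\to0$, and therefore
  \begin{equation}
    \label{eq:remainder}
    a_n^{-1}\max_{k\leq n}|S_k(R)|\longrightarrow0\quad\mbox{almost surely.}
  \end{equation}
  In the rest of the proof, $\lambda$ is a good frequency at which \eqref{eq:remainder} holds. By
  Lemma~\ref{lem:small}, this excludes only a $\mu$-null set.

  \textit{The intermediate particles.} We have $|\esp[W_0]|\leq\int_1^u\alpha s^{-\alpha}\rmd s=o(a_n)$
  and the sums $\sum_{t=1}^k\rme^{\rmi t\lambda}$ are bounded. Thus
  $\max_{k\leq n}|\esp[S_k(W)]|=o(a_n)$. If $W'$ is an independent copy of $W$, Jensen's inequality
  gives
  \[
  \esp\Big[\max_{k\leq n}|S_k(W)-\esp[S_k(W)]|\Big]\leq\esp\Big[\max_{k\leq n}|S_k(W-W')|\Big]\;.
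  \]
  On $[1,n]$, the sequence $W-W'$ is distributed as the sum, with independent symmetric signs, of the
  sequences $x^{\leq u}-x^{\leq1}$ over the points $x$ of a Poisson process with mean measure $2\nu$.
  Only finitely many points contribute. We apply Lemma~\ref{lem:signs} conditionally on these points,
  then Jensen's inequality and \eqref{eq:small}. The last expectation is then at most
  \[
  4\Big(2\int V_p(x^{\leq u}-x^{\leq1};[1,n])^p\,\nu(\rmd x)\Big)^{1/p}
  \leq16(Knu^{p-\alpha})^{1/p}=16(K\epsilon^{p-\alpha})^{1/p}a_n\;.
  \]
  We have proved that
  \begin{equation}
    \label{eq:intermediate}
    \limsup_{n\to\infty}a_n^{-1}\esp\Big[\max_{k\leq n}|S_k(W)|\Big]\leq16(K\epsilon^{p-\alpha})^{1/p}\;.
  \end{equation}

  \textit{The large particles.} The points $x^{(i)}/a_n$ form a Poisson process with mean measure
  $n^{-1}\nu$. On $[1,n]$, $U/a_n$ is the sum of $x^{>\epsilon}$ over those of its points which are in
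  $E_n$. By Lemma~\ref{lem:large}, this process can be coupled with a Poisson process with mean
  measure $\rho_n$ so that the two agree on $E_n$ with probability tending to one. We may thus replace
  $U/a_n$ by
  \[
  \sum_{i=1}^LB^{s_{n,i}}(y^{(i)})^{>\epsilon}\;,
  \]
  where $y^{(1)},\dots,y^{(L)}$ are the points of a Poisson process with mean measure
  $\nu_\epsilon^*$ and the $s_{n,i}$ are independent and uniform on $\{1,\dots,n\}$. Since
  $\lambda/2\pi$ is irrational, Weyl's equidistribution theorem shows that
  $(s_{n,i}/n,\rme^{\rmi s_{n,i}\lambda})$ converges in distribution to a pair $(T_i,\zeta_i)$ of
  independent uniform variables. By Skorohod's representation and Remark~\ref{rem:deterministic}, the
  graph built on $U$ converges in distribution to $G^\epsilon(\lambda)$.

  The Hausdorff distance between this graph and $G_n(\lambda)$ is at most
  $a_n^{-1}\max_{k\leq n}|S_k(W+R)|$. Letting $\epsilon\to0$, we obtain \eqref{eq:main} from
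  \eqref{eq:remainder}, \eqref{eq:intermediate} and Lemma~\ref{lem:graph}.
\end{proof}

\begin{corollary}
  \label{cor:main}
  Under the assumptions of Theorem~\ref{theo:main}, for $\mu$-almost every $\lambda$, the finite
  dimensional distributions of $\{n^{-1/\alpha}S_{\lfloor nt\rfloor}(X,\lambda),t\in[0,1]\}$ converge
  to those of $\Lambda$. In particular, the periodogram satisfies
  \[
  n^{-2/\alpha}\Big|\sum_{t=1}^nX_t\rme^{\rmi t\lambda}\Big|^2\stackrel{d}\longrightarrow
  f_\nu(\lambda)^{2/\alpha}|\Xi|^2\;,
  \]
  where $\Xi$ is isotropic $\alpha$-stable and its L\'evy measure gives mass $u^{-\alpha}$ to
  $\{|z|>u\}$. The limit is zero for Lebesgue almost every $\lambda$ if and only if $\nu$ is
  conservative.
\end{corollary}

\begin{proof}
  Take a representation in which $G_n\to G$ almost surely. For fixed $t$, the point of $G_n$ with
  first coordinate $\lfloor nt\rfloor/n$ stays bounded and all its limit points belong to $G$. By
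  Lemma~\ref{lem:graph}, it converges almost surely to $(t,\Lambda(t))$. The last statement follows
  from Theorem~\ref{theo:density}.
\end{proof}

\subsection{General regularly varying time series}

Let now $X$ be any stationary regularly varying time series with tail measure $\nu$, and let
$n\pr(|X_0|>a_n)\to1$. The tail measure does not determine the dependence between distant clusters,
so an assumption on the large values is needed. Let $\tilde\ell_0$ be the space of sequences which
tend to zero at infinity, with the uniform distance, modulo shifts.
\begin{enumerate}
\item[(P)] There are integers $r_n\to\infty$ with $r_n/n\to0$ such that the point process with points
  \[
  \big(jr_n/n,\ a_n^{-1}(X_{(j-1)r_n+1},\dots,X_{jr_n})\big)\;,\qquad 1\leq j\leq n/r_n\;,
  \]
  converges in distribution on $[0,1]\times(\tilde\ell_0\setminus\{0\})$ to a Poisson point process
  with mean measure $\rmd t\otimes\nu^*$.
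\end{enumerate}
Here the test functions vanish when the uniform norm of the block is small. Property (P) is the
conclusion of \cite[Theorem~3.6]{BPS} and holds under the usual anti-clustering and mixing
conditions. We write $\dBL(G,G')$ for the bounded Lipschitz distance between the distributions of two
random compact sets.

\begin{theorem}
  \label{theo:general}
  If $\alpha\in(0,2)$ and (P) holds, then $\int\dBL(G_n(\lambda),G(\lambda))\,m(\rmd\lambda)\to0$.
\end{theorem}

\begin{proof}
  Fix $p\in(1\vee\alpha,2)$. By Proposition~\ref{prop:variation} and Karamata's theorem,
  \[
  \int\esp[\dH(G_n,G_n^\epsilon)^p]\,\rmd m\leq Cna_n^{-p}\,\esp[|X_0|^p\ind{|X_0|\leq\epsilon a_n}]
  \longrightarrow\frac{C\alpha}{p-\alpha}\epsilon^{p-\alpha}\;.
  \]
  By Lemmas~\ref{lem:small} and~\ref{lem:graph}, $\int\esp[\dH(G,G^\epsilon)]\rmd m\to0$ as
  $\epsilon\to0$. It is therefore enough to prove that $\int\dBL(G_n^\epsilon,G^\epsilon)\rmd m\to0$
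  for fixed $\epsilon$.

  With probability tending to one, the last incomplete block has no exceedance of $\epsilon a_n$. Let
  $L_n$ be the number of blocks with an exceedance. For the $i$-th of them, let $s_{n,i}$ be the time
  of its first exceedance, and let $z^{n,i}$ be the sequence of its exceedances, divided by $a_n$ and
  shifted so that the first one is at time $0$. This operation is continuous from $\tilde\ell_0$ to
  $\ell^1$ at sequences which exceed $\epsilon$ and have no coordinate of modulus $\epsilon$. Thus (P)
  implies that $M_n=(s_{n,i}/n,z^{n,i})_{i\leq L_n}$ converges in distribution to the corresponding
  functional $M$ of the Poisson process.

  Let $l\geq1$, $c\in\Zset^l\setminus\{0\}$ and let $g$ be continuous with $|g|\leq1$. By Parseval's
  identity,
  \[
  \int\Big|\esp\big[g(M_n)\rme^{\rmi\lambda\sum_ic_is_{n,i}};L_n=l\big]\Big|^2m(\rmd\lambda)
  \leq\max_{j\in\Zset}\pr\Big(L_n=l,\ \sum_ic_is_{n,i}=j\Big)\;.
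  \]
  The right hand side tends to zero because the limiting distribution of $\sum_ic_is_{n,i}/n$ on
  $\{L_n=l\}$ has no atom. Let $g$ range over a countable family which separates finite measures. By a
  diagonal argument, every subsequence has a further subsequence along which all these expectations
  tend to zero for almost every $\lambda$. For such $\lambda$, the phases
  $\rme^{\rmi s_{n,i}\lambda}$ converge, jointly with $M_n$, to phases which are independent and
  uniform given $M$. Since a shift of a cluster is absorbed by its uniform phase,
  Remark~\ref{rem:deterministic} yields $G_n^\epsilon(\lambda)\stackrel{d}\to G^\epsilon(\lambda)$
  along this subsequence. We conclude by dominated convergence.
\end{proof}

In contrast with Theorem~\ref{theo:main} and with the theorem of \cite{PW}, almost everywhere
convergence is false in this generality. The reason is that different levels can resonate at different
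frequencies, which homogeneity forbids.

\begin{proposition}
  \label{prop:counter}
  For $\alpha\in(1,2)$, there is a stationary regularly varying time series $X$ with index $\alpha$
  which is a causal function of an i.i.d.\ sequence, has the tail measure of an i.i.d.\ sequence and
  satisfies (P), but such that $\{a_n^{-1}S_n(X,\lambda),n\geq1\}$ is tight for no $\lambda\in\Tset$.
\end{proposition}

\begin{proof}
  Fix $\kappa\in(1/\alpha,1)$. For $k\geq1$, set
  \[
  h_k=k^{-\kappa}2^{k/\alpha}\;,\qquad\lambda_k=\sum_{j=1}^k\frac1j\;,\qquad
  b_t^{(k)}=h_k\cos(t\lambda_k)\ind{1\leq t\leq k}\;.
  \]
  Let $\xi_t$ be symmetric $\alpha$-stable with $\pr(|\xi_t|>u)\sim u^{-\alpha}$. Let $\eta_{k,s}$ be
  symmetric with values in $\{-1,0,1\}$ and $\pr(\eta_{k,s}\neq0)=2^{-k}$. All these variables are
  independent. Define
  \[
  X_t=\xi_t+N_t\;,\qquad N_t=\sum_{k\geq1}\sum_{s\in\Zset}\eta_{k,s}b^{(k)}_{t-s}\;.
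  \]
  The sum has finitely many non zero terms, since $\sum_kk2^{-k}<\infty$. We use a union bound for the
  indices $k$ such that $h_k>u$ and Chebyshev's inequality for the others. Since
  $k2^{-k}=k^{1-\alpha\kappa}h_k^{-\alpha}$, this gives
  \[
  u^\alpha\pr(|N_0|>u)\leq\sum_{k\geq1}k^{1-\alpha\kappa}\min\{(u/h_k)^\alpha,(h_k/u)^{2-\alpha}\}\;.
  \]
  Each minimum tends to zero as $u\to\infty$, and the sum of the minima is bounded in $u$ because
  $h_{k+1}/h_k\to2^{1/\alpha}$. As $k^{1-\alpha\kappa}\to0$, the right hand side tends to zero. Hence
  $X$ has the same tail measure as $\xi$, we can take $a_n=n^{1/\alpha}$, and
  $a_n^{-1}\max_{t\leq n}|N_t|\to0$ in probability. Thus $X$ inherits (P) from $\xi$.

  Fix $\lambda$. The harmonic series diverges, so for infinitely many $k$ the distance from
  $\lambda_k$ to $\lambda$ in $\Tset$ is at most $1/k$. We consider only these $k$ and write
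  \[
  \widehat{b^{(k)}}(\lambda)=\frac{h_k}2\sum_{t=1}^k\rme^{\rmi t(\lambda-\lambda_k)}
  +\frac{h_k}2\sum_{t=1}^k\rme^{\rmi t(\lambda+\lambda_k)}\;.
  \]
  The first sum has real part at least $k\cos1$. The second one is bounded as $k\to\infty$ if
  $\lambda\notin\{0,\pi\}$, and is the conjugate of the first one otherwise. Thus
  $|\widehat{b^{(k)}}(\lambda)|>kh_k/4$ for large $k$. For $n=2^k$, the variable $S_n(X,\lambda)$ is a
  sum of independent symmetric terms, among which are
  $\eta_{k,s}\rme^{\rmi s\lambda}\widehat{b^{(k)}}(\lambda)$, $0\leq s\leq n-k$. The probability that
  one of these is non zero tends to $1-\rme^{-1}>1/2$. By L\'evy's inequality for the largest term,
  $\pr(|S_n(X,\lambda)|>k^{1-\kappa}a_n/4)\geq1/4$ for large $k$.
\end{proof}

\section{Exceptional frequencies}
\label{sec:exceptional}

\subsection{Characterization by restriction inequalities}

The restriction inequality is not an artefact of the proof. Up to the endpoint $\alpha=q$, it is
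necessary, already for the tightness of the Fourier sums of moving averages.

\begin{theorem}
  \label{theo:restriction}
  Let $q\in(1,2]$ and let $\mu$ be a probability measure on $\Tset$. The following properties are
  equivalent.
  \begin{enumerate}[(i)]
  \item For every $p\in(1,q)$, $\mu$ is equivalent to a $p$-restriction measure.
  \item For every $\alpha\in(0,q)$ and every time series driven by a tail measure with index $\alpha$,
    $\mu$-almost every frequency is good and satisfies \eqref{eq:main}.
  \item For every $\alpha\in(1,q)$ and every moving average $X_t=\sum_sa_{t-s}\xi_s$, with real
    $a\in\ell^\alpha$ and i.i.d.\ symmetric $\alpha$-stable $\xi_s$, the sequence
    $n^{-1/\alpha}S_n(X,\lambda)$ is tight for $\mu$-almost every $\lambda$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  The implication (i)~$\Rightarrow$~(ii) follows from Lemma~\ref{lem:small} and
  Theorem~\ref{theo:main}, and (ii)~$\Rightarrow$~(iii) from Remark~\ref{rem:examples}(a). For the
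  last implication we follow the classical route from almost everywhere finiteness to a weak type
  inequality. Assume (iii), let $1<p<\alpha<q$ and set
  \[
  g_n(a,\lambda)=\Big(\frac1n\sum_{s\in\Zset}|S_n(B^sa,\lambda)|^\alpha\Big)^{1/\alpha}\;.
  \]
  This is a seminorm in $a$, bounded by $n^{1-1/\alpha}\|a\|_\alpha$. Since
  $S_n(X,\lambda)=\sum_sS_n(B^sa,\lambda)\xi_s$, the tightness of the real and imaginary parts in (iii)
  means that $\sup_ng_n(a,\cdot)<\infty$ $\mu$-almost everywhere, for every real $a\in\ell^\alpha$. By
  Banach's continuity principle \cite[Chapter~1]{Garsia}, $\sup_ng_n(a,\cdot)\to0$ in $\mu$-measure as
  $\|a\|_\alpha\to0$. If $a$ has finite support, then $g_n(a,\lambda)\to|\widehat a(\lambda)|$.
  Therefore $a\mapsto\widehat a$ extends to a continuous linear operator from $\ell^\alpha$ to
  $L^0(\mu)$.

  Nikishin's theorem \cite[Section~III.H]{Woj} states that a continuous linear operator from a Banach
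  space of type $\alpha$ to $L^0(\mu)$ is of weak type $\alpha$ outside sets of arbitrarily small
  measure. The space $\ell^\alpha$ has type $\alpha$. Treating real and imaginary parts separately, we
  obtain sets $A_j$ with $\mu(A_j^c)\leq1/j$ and constants $c_j$ such that
  \[
  \mu(A_j\cap\{|\widehat a|>u\})\leq c_ju^{-\alpha}\|a\|_\alpha^\alpha\;,\qquad u>0\;,
  \]
  for all finitely supported complex $a$. Since $p<\alpha$, it follows that
  $\int_{A_j}|\widehat a|^p\rmd\mu\leq C_j\|a\|_\alpha^p\leq C_j\|a\|_p^p$ for some constants $C_j$.
  The measure $\sum_j2^{-j}(1+C_j)^{-1}\mu(\cdot\cap A_j)$ is a $p$-restriction measure equivalent to
  $\mu$.
\end{proof}

\subsection{Hausdorff dimension}

Let $\alpha\in(1,2)$. We define the Hurst exponent of $\nu$ at the frequency $\lambda$ by
\[
H_\nu(\lambda)=\limsup_{n\to\infty}\frac{\log\sigma_n(\lambda)}{\log n}\;,\qquad
\sigma_n(\lambda)=\big(\esp[|S_n(Z,\lambda)|^\alpha]\big)^{1/\alpha}=\nu(|S_n|>1)^{1/\alpha}\;.
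\]
For a symmetric stable process with L\'evy measure $\nu$, $\sigma_n(\lambda)$ is the order of magnitude
of $S_n(X,\lambda)$. We have $H_\nu\leq1$ everywhere and, by Theorem~\ref{theo:density},
$H_\nu\leq1/\alpha$ almost everywhere.

\begin{theorem}
  \label{theo:dimension}
  For every shift-invariant tail measure $\nu$ with index $\alpha\in(1,2)$ and every
  $H\in(1/\alpha,1)$,
  \[
  \dim\{\lambda\in\Tset:H_\nu(\lambda)\geq H\}\leq\frac{\alpha(1-H)}{\alpha-1}\;,
  \]
  where $\dim$ denotes the Hausdorff dimension. For each $\alpha$ and $H$, equality is attained by a
  dissipative tail measure.
\end{theorem}

\begin{proof}
  Set $\beta=\alpha/(\alpha-1)$. If the points $\lambda_j\in\Tset$ are at mutual distance at least
  $1/n$, the large sieve inequality \cite{Mont} gives
  $\sum_j|S_n(x,\lambda_j)|^2\leq8n\sum_{t=1}^n|x_t|^2$. Interpolating with the bound
  $|S_n(x,\lambda)|\leq\sum_{t=1}^n|x_t|$ by the Riesz--Thorin theorem, we get
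  \[
  \Big(\sum_j|S_n(x,\lambda_j)|^\beta\Big)^{1/\beta}
  \leq(8n)^{1/\beta}\Big(\sum_{t=1}^n|x_t|^\alpha\Big)^{1/\alpha}\;.
  \]
  We apply this to $Z$ and take the $L^\alpha$ norm. Since $\beta\geq\alpha$, Minkowski's inequality
  yields $\sum_j\sigma_n(\lambda_j)^\beta\leq8n^\beta$. Let $0<h<H$. By considering a maximal separated
  subset, we see that $\{\sigma_n>n^h\}$ is covered by at most $8n^{\beta(1-h)}$ arcs of radius $1/n$.

  The sequence $\sigma_n(\lambda)$ is subadditive, by Minkowski's inequality and the shift invariance
  of $\nu$. Thus, if $\sigma_{2^k}(\lambda)\leq2^{kh}$ for all large $k$, the binary expansion of $n$
  gives $\sigma_n(\lambda)=O(n^h)$. Hence $\{H_\nu\geq H\}$ is contained in
  $\limsup_k\{\sigma_{2^k}>2^{kh}\}$, which has dimension at most $\beta(1-h)$ by the above coverings.
  Letting $h\to H$ proves the upper bound.

  Let now $s=\beta(1-H)\in(0,1)$. Choose integers $b_j$ with $b_{j+1}\geq\max\{b_j^j,4b_j^{1/s}\}$ and
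  $b_1$ so large that $l_j=\lfloor b_j^{1/s-1}/4\rfloor\geq1$. Let $y^{(j)}$ be equal to
  $l_j^{-1/\alpha}$ on $\{b_j,2b_j,\dots,l_jb_j\}$ and to zero elsewhere. Since
  $\|y^{(j)}\|_\alpha=1$, the formula
  \[
  \nu(A)=\sum_{j\geq1}2^{-j}\sum_{k\in\Zset}\int_0^\infty\ind{rB^ky^{(j)}\in A}\alpha r^{-\alpha-1}\rmd r
  \]
  defines a dissipative tail measure. Let $F$ be the set of $\lambda$ such that, for every $j$,
  $\lambda/2\pi$ is within $b_j^{-1/s}/2$ of a multiple of $1/b_j$. This Cantor set has dimension $s$;
  see \cite[Example~4.7]{Falconer}. For $\lambda\in F$, all the non zero terms of
  $\widehat{y^{(j)}}(\lambda)$ have their argument in $[-\pi/4,\pi/4]$, so that
  $|\widehat{y^{(j)}}(\lambda)|\geq l_j^{1/\beta}/2$. Set $n_j=2l_jb_j$. At least $n_j/2$ shifts of
  $y^{(j)}$ are supported in $[1,n_j]$, whence
  \[
  \sigma_{n_j}(\lambda)\geq(2^{-j-1}n_j)^{1/\alpha}\,l_j^{1/\beta}/2\;.
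  \]
  Since $j=o(\log n_j)$ and $\log l_j/\log n_j\to1-s$, we obtain
  $H_\nu(\lambda)\geq1/\alpha+(1-s)/\beta=H$ on $F$.
\end{proof}

\appendix

\section{Variation of trigonometric sums}
\label{app:variation}

The first step below is the argument of Christ and Kiselev \cite{CK}, in the variational form of
\cite[Appendix~B]{OSTTW} and \cite{Kovac}. The other two steps are an explicit form of real
interpolation, which is the method of \cite{PX}.

\begin{proof}[Proof of Proposition~\ref{prop:variation}]
  By monotone convergence, we may consider only finitely supported sequences. Fix $r\in(p,q)$. The
  constant $C$ may change from line to line and depends only on $\mu$, $p$, $q$ and $r$.

  \textit{Step 1.} We prove that
  \begin{equation}
    \label{eq:ck}
    \int V_q(b,\lambda)^q\mu(\rmd\lambda)\leq C\|b\|_r^q\;.
  \end{equation}
  Assume that $\|b\|_r=1$ and split $[0,1]$ into consecutive intervals $J_t$ of length $|b_t|^r$. For
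  an interval $J\subset[0,1]$, set
  \[
  \Phi(J)=\sum_{t:b_t\neq0}\frac{|J\cap J_t|}{|J_t|}\,b_t\rme^{\rmi t\lambda}\;.
  \]
  For fixed $\lambda$, $\Phi$ is a complex measure with a bounded density, and
  $S_I(b,\lambda)=\Phi(\bigcup_{t\in I}J_t)$. The coefficients of $\Phi(J)$ have $\ell^r$ norm, hence
  $\ell^q$ norm, at most $|J|^{1/r}$. Thus $\int|\Phi(J)|^q\rmd\mu\leq C|J|^{q/r}$. Let $\mathcal D_k$
  be the set of dyadic intervals of length $2^{-k}$. Up to a null set, every interval is a disjoint
  union of dyadic intervals, with at most two in each $\mathcal D_k$. By Minkowski's inequality,
  \[
  V_q(b,\lambda)\leq2\sum_{k\geq0}\Big(\sum_{J\in\mathcal D_k}|\Phi(J)|^q\Big)^{1/q}\;.
  \]
  The $L^q(\mu)$ norm of the right hand side is at most $C\sum_k2^{k/q-k/r}<\infty$, which proves
  \eqref{eq:ck}.

  \textit{Step 2.} Let $N_\delta(\lambda)$ be the largest number of disjoint intervals $I$ such that
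  $|S_I(a,\lambda)|>\delta$. We prove that
  \begin{equation}
    \label{eq:jumps}
    \int N_\delta\,\rmd\mu\leq C\sum_t1\wedge|a_t/\delta|^r\;.
  \end{equation}
  By scaling, we may take $\delta=1$. Let $w$ be the sum on the right hand side and $b=a^{\leq1}$.
  Going from left to right, cut $\Zset$ into blocks, closing a block as soon as its mass
  $\sum|b_t|^r$ reaches $1$. There are at most $w$ cuts. The masses $w_j$ of the blocks satisfy
  $w_j\leq2$ and $\sum_jw_j\leq w$.

  In a family of disjoint intervals, at most $w$ contain an index $t$ such that $|a_t|>1$, and at most
  $w$ straddle a cut. Each remaining interval $I$ lies in a block and satisfies $S_I(a)=S_I(b)$. The
  number of those in the $j$-th block for which $|S_I(b)|>1$ is at most the $q$-th power of the
  $q$-variation of $b$ on this block. By \eqref{eq:ck},
  \[
  \int N_1\,\rmd\mu\leq2w\mu(\Tset)+C\sum_jw_j^{q/r}\leq Cw\;.
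  \]

  \textit{Step 3.} For disjoint intervals $I_k$, we have
  \[
  \sum_k|S_{I_k}(a)|^p=\int_0^\infty p\delta^{p-1}\#\{k:|S_{I_k}(a)|>\delta\}\,\rmd\delta
  \leq\int_0^\infty p\delta^{p-1}N_\delta\,\rmd\delta\;.
  \]
  Taking the supremum and applying \eqref{eq:jumps}, we obtain
  \[
  \int V_p(a,\lambda)^p\mu(\rmd\lambda)\leq C\sum_t\int_0^\infty p\delta^{p-1}(1\wedge|a_t/\delta|^r)\,\rmd\delta
  =\frac{Cr}{r-p}\sum_t|a_t|^p\;.\qedhere
  \]
\end{proof}

\section{A lemma for the proof of Theorem~\ref{theo:main}}

\begin{lemma}
  \label{lem:signs}
  Let $a^{(1)},\dots,a^{(l)}$ be sequences, let $\varepsilon_1,\dots,\varepsilon_l$ be independent
  symmetric signs and let $p\in[1,2]$. At every frequency,
  \[
  \esp\Big[\max_{k\leq n}\Big|\sum_{i=1}^l\varepsilon_iS_k(a^{(i)})\Big|\Big]
  \leq4\Big(\sum_{i=1}^lV_p(a^{(i)};[1,n])^p\Big)^{1/p}\;.
  \]
\end{lemma}

\begin{proof}
  The right hand side is non increasing in $p$, so we may take $p=2$. Set
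  $w(k)=\sum_iV_2(a^{(i)};[1,k])^2$ and $w(0)=0$. Let $F_i(k)$ be the real part of $S_k(a^{(i)})$. By
  superadditivity,
  \[
  \sum_i(F_i(k)-F_i(j))^2\leq w(k)-w(j)\;,\qquad0\leq j\leq k\leq n\;.
  \]
  If the $g_i$ are independent standard Gaussian variables, the increments of $\sum_ig_iF_i(k)$ thus
  have no larger variance than those of a Brownian motion at the times $w(k)$. The Sudakov--Fernique
  inequality gives $\esp[\max_{0\leq k\leq n}\sum_ig_iF_i(k)]\leq\sqrt{2w(n)/\pi}$. Passing to absolute
  values costs a factor $2$, by symmetry, and replacing $g_i$ by $\varepsilon_i$ costs a factor
  $\sqrt{\pi/2}$, by Jensen's inequality. The real parts therefore contribute at most $2\sqrt{w(n)}$,
  and so do the imaginary parts.
\end{proof}

\end{document}
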